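\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Unconditional second-order approximation of mean-field particle models by reaction-diffusion PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large-population limit of a particle-based stochastic reaction-diffusion
model is a nonlocal mean-field model (MFM). Isaacson, Ma and Spiliopoulos showed
that it lies within $O(\eps^2)$ of the standard mass-action PDE model, where
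$\eps$ is the reaction range, provided that the data are $C^1$ and the solutions
stay bounded uniformly in $\eps$. We remove both hypotheses. The optimal rate
$\eps^2$ holds in the supremum norm for every network with at most two reactants
and two products per reaction, all bounded nonnegative data, and every finite
time interval. For periodic complex-balanced systems without boundary equilibria
it holds uniformly for all time. We also prove that the MFM is globally well
posed for every such network, uniformly in $\eps\le1$, for a class of kernels
that includes the Doi and Gaussian kernels. Finally, we show that global
well-posedness fails for general integrable radial kernels in high dimensions.
\end{abstract}
\maketitle

\section{Introduction}

Systems of diffusing and reacting molecules are commonly described at two
levels. Particle-based stochastic models, such as that of Doi \cite{D76}, follow
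individual molecules and let nearby pairs react. Mass-action reaction-diffusion
PDEs, called the standard model (\textbf{SM}) in \cite{IMS21}, follow
concentrations and let reactions occur at a point. The large-population limit of
a particle model is a third system, the nonlocal mean-field model (\textbf{MFM})
\cite{LLN20,IMS22}. It retains the distance $\eps$ over which molecules react,
and the rule by which products are placed.

Isaacson, Ma and Spiliopoulos \cite[Theorem 3.1]{IMS21} proved that the MFM and
the SM differ by $O(\eps^2)$ for $C^1_b$ data, on any time interval on which
both are bounded uniformly in $\eps$. They verified this boundedness for short
times. For arbitrary times they treated two networks: $A+B\rightleftarrows C+D$,
and $A+B\rightleftarrows C$ with detailed balance and with $C$ created at the
position of a reactant. They left open the global well-posedness of the general
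MFM, and the relation between the long-time behaviors of the models. This paper
proves the following.
\begin{enumerate}
\item The $O(\eps^2)$ estimate holds on every finite time interval, with no a
priori bound and with data merely in $L^\infty$ (Theorem~\ref{thm:main}).
\item For periodic complex-balanced systems without boundary equilibria, the
error is $O(\eps^2e^{-\lambda t})$ for all $t\ge0$ (Theorem~\ref{thm:time}).
\item The MFM is globally well posed for all networks and placement rules of
\cite{IMS21}, if the kernels have a bounded, integrable, radially nonincreasing
majorant. Reactions that leave their products at the positions of the reactants
need no condition on the kernel (Theorem~\ref{thm:global}).
\item Under the assumptions of \cite{IMS21} alone, global well-posedness is
false in dimensions $d\ge65$ (Theorem~\ref{thm:blowup}). So neither the
smallness of $\eps$ in (1) nor the kernel condition in (3) can simply be dropped.
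\end{enumerate}

As an illustration, consider $A+B\rightleftarrows C$ with $C$ created midway
between the reactants. For a radial probability density $K^\eps$ with second
moment at most $\eps^2$, the MFM reads
\begin{align*}
\partial_tA&=D_1\Delta A-\kappa_1A\,(K^\eps*B)+\kappa_2\int K^\eps(w)C(x-\tfrac w2)\,dw,\\
\partial_tB&=D_2\Delta B-\kappa_1B\,(K^\eps*A)+\kappa_2\int K^\eps(w)C(x+\tfrac w2)\,dw,\\
\partial_tC&=D_3\Delta C-\kappa_2C+\kappa_1\int K^\eps(w)A(x+\tfrac w2)B(x-\tfrac w2)\,dw.
\end{align*}
The SM is obtained by putting $K^\eps=\delta_0$. In the SM the quadratic terms
in the equation for $A+B+2C$ cancel. In the MFM they do not, because the
reaction moves mass, and \cite{IMS21} covers this system only for short times.
We obtain the error $O(\eps^2)$ on every $[0,T]$, and on $[0,\infty)$ for
periodic data with positive means.

Global existence for the SM itself is not new. It follows from the theorem of
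Fellner, Morgan and Tang \cite{FMT20} on quadratic systems with pointwise mass
control, which builds on work of Kanel' \cite{K90}; see also
\cite{CGV19,S18,BDD26}, and \cite{FMT19} for bounds uniform in time. We follow
the strategy of \cite{K90,FMT20}: obtain an estimate slightly better than
scale-invariant, then interpolate. Morrey bounds serve this purpose in one
dimension in \cite{YKSTZ}. Here the estimate comes from an explicit test
function, which also accommodates the nonlocal terms. For the MFM with a fixed
bounded kernel and reactions that only change particle types, global existence
is in \cite{LLN20}. The later papers \cite{HIMS,HILS,ILS26} extend the
mean-field theory to fluctuations, drift and inertia. We know of no earlier
strengthening of the approximation theorem of \cite{IMS21}.

Three other ideas are borrowed. Rough data are handled by a Carleson-type bound
on $|\nabla\rho|^2$, in the spirit of Koch and Tataru \cite{KT01}. The
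relaxation of the SM to equilibrium rests on the entropy method
\cite{HJ72,DFT17,FT18}. The blow-up proof is a test-function argument of
Kaplan's type \cite{K63}.

Section~\ref{S:setup} gives the setup and assumptions. Section~\ref{S:main}
contains the approximation theorems and the counterexamples.
Sections~\ref{S:local} and~\ref{S:global} treat local and global well-posedness,
and Appendix~\ref{A:diff} proves the consistency estimates. These last three
parts do not use Section~\ref{S:main}.

\section{General Setup and Main Assumptions}\label{S:setup}

Species $1,\dots,J$ diffuse in $\R^d$ with diffusivities $D_j>0$. There are
finitely many reactions, indexed by $\ell$. Each has a rate constant
$\kappa_\ell>0$, at most two reactants and at most two products, with
stoichiometric vectors $\alpha^{(\ell)}$ and $\beta^{(\ell)}$. We call these
data, together with $d$, the \emph{network}. The SM for
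$\rho=(\rho_1,\dots,\rho_J)$ is
\begin{equation}\label{eq:SM}
\partial_t\rho_j=D_j\Delta\rho_j+N_j[\rho],\qquad
N[\rho]=\sum_\ell\kappa_\ell(\beta^{(\ell)}-\alpha^{(\ell)})\rho^{\alpha^{(\ell)}}.
\end{equation}
It is convenient to merge the kernel and the placement measure of a reaction
into one object.

\begin{definition}
Let reaction $\ell$ have reactant species $i_1,\dots,i_p$ and product species
$j_1,\dots,j_q$. Its \emph{configuration} is a random tuple
$(X_1,\dots,X_p;Y_1,\dots,Y_q)$ of points of $\R^d$, the positions of the
reactants and products. If $Z$ is one of these positions, set
\[
\Theta_\ell^Z[\rho](x)=\kappa_\ell\,\E\prod_{m=1}^p\rho_{i_m}(x+X_m-Z).
\]
An empty product equals $1$. The MFM is
\begin{equation}\label{eq:MFM}
\partial_t\rho_j^\eps=D_j\Delta\rho_j^\eps+N_j^\eps[\rho^\eps],\qquad
N_j^\eps=\sum_\ell\Big(\sum_{n:\,j_n=j}\Theta_\ell^{Y_n}-\sum_{m:\,i_m=j}\Theta_\ell^{X_m}\Big).
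\end{equation}
\end{definition}

This includes the MFM of \cite{IMS21}. The bimolecular kernel there is
$\alpha^{(\ell)}!\,\kappa_\ell$ times the density of $\zeta=X_1-X_2$, and the
placement measure is the conditional law of the products given the reactants.
The SM is the special case in which all positions coincide.

We write $\norm\cdot$ for the supremum norm over $x$ and over components. Let
$h_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$, $P_sf=h_s*f$, and
$S(t)=\operatorname{diag}(P_{D_jt})$. Solutions are bounded mild solutions, as in
Section~\ref{S:local}. Both models start from the same nonnegative
$\rho_0\in L^\infty(\R^d)^J$. Constants $C$ may change from line to line. We
often use
\begin{equation}\label{eq:heat}
h_s\le(s'/s)^{d/2}h_{s'}\quad(s\le s'),\qquad \norm{\nabla h_s}_{L^1}\le Cs^{-1/2}.
\end{equation}

\subsection{Assumptions for the MFM}

\begin{assumption}[Range $\eps$]\label{as:range}
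Any two positions $Z,Z'$ in the same configuration satisfy $\E(Z-Z')=0$ and
$\E|Z-Z'|^2\le\eps^2$.
\end{assumption}

The assumptions of \cite{IMS21} imply this one, after $\eps$ is multiplied by a
constant. We require neither radial symmetry, nor densities, nor any particular
placement rule.

A bimolecular reaction is \emph{in place} if, almost surely, its products occupy
the positions of distinct reactants. This includes the case of no products. It
is \emph{merging} if it has one product, at
$Y_1=\vartheta X_1+(1-\vartheta)X_2$, with $\vartheta\in[0,1]$ independent of
$\zeta$. Every bimolecular reaction in \cite{IMS21} is of one of these two kinds.
The next assumption is used only where it is stated.

\begin{assumption}[Majorant $\bar K$]\label{as:major}
The function $\bar K\ge0$ is bounded, integrable and radially nonincreasing.
Each bimolecular reaction is either in place, or is merging with $\zeta$ having
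a density at most $\bar K$.
\end{assumption}

\section{Main Results}\label{S:main}

\subsection{Approximation theorem}

\begin{theorem}\label{thm:main}
Fix a network and $T,M<\infty$.
\begin{enumerate}
\item[(i)] There are $\eps_0\in(0,1]$ and $C$, depending only on the network,
$T$ and $M$, with the following property. If $\rho_0\ge0$,
$\norm{\rho_0}\le M$, and Assumption~\ref{as:range} holds with $\eps\le\eps_0$,
then both models have unique solutions on $[0,T]$, and
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\norm{\rho^\eps(t)-\rho(t)}\le C\eps^2.
\end{equation}
\item[(ii)] Suppose also that Assumption~\ref{as:major} holds with majorant
$\eps^{-d}\bar K(\cdot/\eps)$, for a fixed $\bar K$. Then the MFM solution is
global and \eqref{eq:main} holds for all $\eps\in(0,1]$, with $C$ depending also
on $\bar K$.
\end{enumerate}
\end{theorem}

Part (ii) applies to the Doi and Gaussian kernels with all the placement rules
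of \cite{IMS21}.

\begin{proof}
(i) By Theorem~\ref{thm:global}, $\rho$ exists on $[0,T]$ and is bounded by a
constant depending only on the network, $T$ and $M$. By Lemma~\ref{lem:local},
$\norm{\nabla\rho(s)}\le Cs^{-1/2}$. Consider the residual
\[
z(t)=\int_0^tS(t-s)\big(N^\eps[\rho(s)]-N[\rho(s)]\big)\,ds.
\]
Lemma~\ref{lem:split} writes the difference in parentheses as $\dv V+W$. Here
$\norm{V(s)}\le C\eps^2s^{-1/2}$ and $|W|\le\sum_i\mu*|\nabla\rho_i|^2$, for a
fixed measure $\mu$ of mass at most $C\eps^2$. Convolution with $\mu$ commutes
with the heat semigroup. Hence \eqref{eq:heat} and Lemma~\ref{lem:carleson} give
\[
\norm{z(t)}\le C\eps^2\int_0^t\frac{ds}{\sqrt{(t-s)s}}
+C\eps^2\max_{i,j}\Big\lVert\int_0^tP_{D_j(t-s)}|\nabla\rho_i(s)|^2\,ds\Big\rVert
\le C\eps^2.
\]
As long as $\rho^\eps$ exists, the error $e=\rho^\eps-\rho$ satisfies
\[
e(t)=z(t)+\int_0^tS(t-s)\big(N^\eps[\rho^\eps(s)]-N^\eps[\rho(s)]\big)\,ds.
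\]
Thus $\norm{e(t)}$ is continuous and vanishes at $t=0$. On any interval
$[0,T_1]\subset[0,T]$ on which $\norm e\le1$, the Lipschitz bound \eqref{eq:lip}
and Gronwall's lemma give $\norm e\le C_*\eps^2$. The constant $C_*$ does not
depend on $T_1$ or on the configurations. Choose $\eps_0$ with
$C_*\eps_0^2\le\frac12$. Then $\norm e$ cannot reach $1$, so by
Lemma~\ref{lem:local} the solution $\rho^\eps$ extends to $[0,T]$ and
\eqref{eq:main} holds.

(ii) Global existence is Theorem~\ref{thm:global}. For $\eps_0\le\eps\le1$ we
have $\eps^{-d}\bar K(w/\eps)\le\eps_0^{-d}\bar K(w)$. That theorem therefore
bounds $\rho^\eps$ on $[0,T]$ uniformly for these $\eps$, and
$\norm e\le C\le C\eps_0^{-2}\eps^2$.
\end{proof}

\subsection{Approximation uniformly in time}

Let $\mathcal V$ be the span of the vectors $\beta^{(\ell)}-\alpha^{(\ell)}$. A
vector $c\ge0$ is \emph{complex balanced} if, for every $y$,
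\[
\sum_{\ell:\,\alpha^{(\ell)}=y}\kappa_\ell c^{\alpha^{(\ell)}}
=\sum_{\ell:\,\beta^{(\ell)}=y}\kappa_\ell c^{\alpha^{(\ell)}}.
\]
We use the following theorem of Horn and Jackson \cite{HJ72}. If a strictly
positive complex-balanced vector exists, then every translate of $\mathcal V$
that meets $(0,\infty)^J$ contains exactly one such vector. For a function $f$
that is periodic with respect to a fixed lattice, $\bar f$ denotes its mean over
a cell.

\begin{theorem}\label{thm:time}
Let $\rho_0\ge0$ be bounded and periodic, with $\bar\rho_0\in(0,\infty)^J$.
Suppose that the network has a strictly positive complex-balanced vector, and
that no complex-balanced vector in $\bar\rho_0+\mathcal V$ has a zero component.
Then there are $\eps_0,\lambda,C>0$ such that, under Assumption~\ref{as:range}
with $\eps\le\eps_0$, the MFM solution is global and
\[
\norm{\rho^\eps(t)-\rho(t)}\le C\eps^2e^{-\lambda t}\qquad\text{for all }t\ge0.
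\]
\end{theorem}

For $A+B\rightleftarrows C$ the hypotheses always hold when the means are
positive. Indeed, a balanced vector with a zero component has $A+C=0$ or $B+C=0$,
and both sums have conserved means.

\begin{proof}
Both solutions are periodic, by uniqueness. Let $\mathcal X$ be the space of
bounded periodic functions with mean in $\mathcal V$. For periodic $f$, the mean
of $\Theta_\ell^Z[f]$ does not depend on $Z$. Hence $N^\eps[f]\in\mathcal X$, and
the means of both solutions stay in $\bar\rho_0+\mathcal V$. Let $c$ be the
positive complex-balanced vector in this set.

\emph{Step 1: the SM converges to $c$.} For $\rho\in(0,\infty)^J$ put
$a_\ell=(\rho/c)^{\alpha^{(\ell)}}$, $b_\ell=(\rho/c)^{\beta^{(\ell)}}$ and
$k_\ell=\kappa_\ell c^{\alpha^{(\ell)}}$. Complex balance gives
$\sum_\ell k_\ell(a_\ell-b_\ell)=0$, so
\begin{equation}\label{eq:entropy}
N[\rho]\cdot\log\frac\rho c
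=-\sum_\ell k_\ell\Big(a_\ell\log\frac{a_\ell}{b_\ell}-a_\ell+b_\ell\Big)
\le-\sum_\ell k_\ell\big(\sqrt{a_\ell}-\sqrt{b_\ell}\big)^2.
\end{equation}
The SM solution is strictly positive for $t>0$, by Lemma~\ref{lem:local}. With
integrals taken over a cell, the entropy
$H=\sum_j\int(\rho_j\log(\rho_j/c_j)-\rho_j+c_j)\ge0$ therefore satisfies
\[
-H'\ge\int\sum_jD_j\frac{|\nabla\rho_j|^2}{\rho_j}
+\int\sum_\ell k_\ell\big(\sqrt{a_\ell}-\sqrt{b_\ell}\big)^2 .
\]
In particular, the mean of $u=\sum_j\rho_j$ is bounded for all time, and hence
so is $\norm{P_1u}$. Lemma~\ref{lem:morrey}, with $g=C(1+u)$, shows that $\rho$
is bounded on $[0,\infty)$. By Lemma~\ref{lem:local}, $\{\rho(t)\}_{t\ge1}$ is
precompact in $C^1$.

Along some sequence $t_n\to\infty$ the dissipation tends to zero and $\rho(t_n)$
converges in $C^1$. The limit is a constant $c'\in\bar\rho_0+\mathcal V$ with
$(c'/c)^{\alpha^{(\ell)}}=(c'/c)^{\beta^{(\ell)}}$ for every $\ell$. Multiplying
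the balance relation for $c$ at $y$ by $(c'/c)^y$ shows that $c'$ is complex
balanced. So $c'$ is positive, and $c'=c$. Since $H$ is monotone, $H(t)\to0$.
Precompactness now gives $\norm{\rho(t)-c}\to0$.

\emph{Step 2: linear stability.} Let $\mathcal B=N'(c)$. Expanding the equality
in \eqref{eq:entropy} to second order at $c$ gives
\[
\mathcal Bv\cdot(v/c)=-\tfrac12\sum_\ell k_\ell\big((\beta^{(\ell)}-\alpha^{(\ell)})\cdot(v/c)\big)^2 .
\]
This is nonpositive. It is negative for $v\in\mathcal V\setminus\{0\}$, since
otherwise $v\cdot(v/c)=0$. The semigroup generated by
$\mathcal L=\operatorname{diag}(D_j\Delta)+\mathcal B$ preserves $\mathcal X$.
Split $v\in\mathcal X$ into its mean and its oscillating part, and apply the
Poincar\'e inequality to the latter. This shows that the semigroup decays
exponentially on $\mathcal X$ in the $L^2$ norm with weights $1/c_j$. By
parabolic smoothing there is then $\lambda>0$ such that, for $v\in\mathcal X$ and
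bounded periodic $V$,
\begin{equation}\label{eq:decay}
\norm{e^{t\mathcal L}v}\le Ce^{-3\lambda t}\norm v,\qquad
\norm{e^{t\mathcal L}\dv V}\le C(1+t^{-1/2})e^{-3\lambda t}\norm V.
\end{equation}
Now take $v=\rho-c\in\mathcal X$. It tends to zero, and
$\partial_tv-\mathcal Lv$ lies in $\mathcal X$ and is $O(\norm v^2)$. Duhamel's
formula and Gronwall's lemma, followed by \eqref{eq:heat}, give
\[
\norm{v(t)}+\norm{\nabla v(t)}\le Ce^{-2\lambda t}\qquad(t\ge1).
\]

\emph{Step 3: the error.} Let $e=\rho^\eps-\rho\in\mathcal X$, and let
$\mathcal B^\eps$ be the derivative of $N^\eps$ at $c$. Since $N^\eps$ has degree
at most two,
\[
N^\eps[\rho+e]-N^\eps[\rho]=\mathcal B^\eps e+r,\qquad
\norm r\le C(\norm v+\norm e)\norm e .
\]
Each component of $(\mathcal B^\eps-\mathcal B)e$ is a linear combination of
terms
\[
\E\,e_i(\cdot+\xi)-e_i=\dv\,\E\int_0^1\xi\,e_i(\cdot+s\xi)\,ds,\qquad\E|\xi|\le\eps.
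\]
So $(\mathcal B^\eps-\mathcal B)e=\dv V'$ with $\norm{V'}\le C\eps\norm e$. By
Lemma~\ref{lem:split}, $N^\eps[\rho]-N[\rho]=\dv V+W$ with
$\norm V+\norm W\le C\eps^2e^{-2\lambda t}$ for $t\ge1$. Thus
\[
\partial_te=\mathcal Le+\dv(V+V')+(W+r),
\]
and $W+r\in\mathcal X$ because all the other terms are. For $t_1\ge1$ let
$m(t)=\sup_{t_1\le s\le t}e^{\lambda(s-t_1)}\norm{e(s)}$. By \eqref{eq:decay},
\[
m(t)\le C\norm{e(t_1)}+C\eps^2+C\big(\eps+e^{-2\lambda t_1}+m(t)\big)m(t),
\]
with $C$ independent of $t_1$ and $\eps$. Fix $t_1$ so that
$Ce^{-2\lambda t_1}\le\frac14$. Theorem~\ref{thm:main}(i) gives
$\norm e\le C'\eps^2$ on $[0,t_1]$. For small $\eps$, the continuity of $m$ then
gives $m\le C''\eps^2$ as long as $\rho^\eps$ exists. Hence $\rho^\eps$ is
global, and the estimate follows.
\end{proof}

\subsection{Examples of disagreement between the MFM and the SM}

\subsubsection{The rate and the time interval}
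Take $A\to A+A$ with $\kappa=D=1$. Place one product at the parent, and displace
the other by a centered isotropic Gaussian vector with second moment $\eps^2$.
For $A_0=1+\cos x_1$ and $\chi=e^{-\eps^2/2d}$, the solutions are
\[
A=e^t+\cos x_1,\qquad A^\eps=e^t+e^{-(1-\chi)t}\cos x_1 .
\]
The error is $1-e^{-(1-\chi)t}$. For fixed $t$ this is $t\eps^2/2d+O(\eps^4)$, so
the rate in \eqref{eq:main} is optimal. Its supremum over $t$ is $1$ for every
$\eps$, so Theorem~\ref{thm:time} does not extend to all networks.

\subsubsection{Blow-up of the MFM}
Take $A+A\to A$ with $D=1$, and place the product at the midpoint. Let $\zeta$
have density $K/\kappa$, where $\kappa=\int K$. The SM is
$\partial_tA=\Delta A-\kappa A^2$, whose solutions never exceed $\norm{A_0}$. The
MFM is
\begin{equation}\label{eq:coal}
\partial_tA=\Delta A+\int K(w)A(x+\tfrac w2)A(x-\tfrac w2)\,dw-2A\,(K*A).
\end{equation}

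\begin{theorem}\label{thm:blowup}
Let $d\ge65$ and $K(w)=|w|^{-16}\mathbf 1_{\{|w|\le1\}}$. There is a nonnegative
$A_0\in C_c^\infty(\R^d)$ for which the solution of \eqref{eq:coal} becomes
unbounded in finite time.
\end{theorem}

The kernels $\eps^{-d}K(\cdot/\eps)$ and this placement rule satisfy all the
assumptions of \cite{IMS21}. The rescaled function
$\eps^{-2}A(x/\eps,t/\eps^2)$ is a solution that blows up for the kernel of range
$\eps$. So the threshold $\eps_0$ in Theorem~\ref{thm:main}(i) is necessary, and
it must depend on $M$.

\begin{proof}
Let $A_0$ be radial with $\int A_0=1$, and suppose that the solution is global.
It is radial by uniqueness. The reaction term has $L^1$ norm at most
$3\kappa\norm A\norm A_{L^1}$, so $A$ remains integrable. That term has
nonpositive integral, so $\int A\le1$.

Let $\Phi(t)=\int|x|^{-8}A\,dx$. The weight and its distributional Laplacian
$-8(d-10)|x|^{-10}$ belong to $L^1+L^\infty$. Hence $\Phi$ is finite and locally
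Lipschitz, and
\begin{equation}\label{eq:Phi}
\Phi'=-8(d-10)\int|x|^{-10}A\,dx+I_+-2I_-,
\end{equation}
where
\[
I_+=\iint K(x-y)\Big|\frac{x+y}2\Big|^{-8}A(x)A(y),\qquad
I_-=\iint K(x-y)|x|^{-8}A(x)A(y).
\]
Put $\sigma=|x|^2+|y|^2$ and $I=\iint\sigma^{-12}A(x)A(y)$, which is finite since
$d>12$. We have $|x\pm y|^2=\sigma(1\pm\eta\gamma)$, where
$\eta=2|x||y|/\sigma\in[0,1]$ and $\gamma$ is the cosine of the angle between $x$
and $y$. Since $A$ is radial, we may average the integrands over $\gamma$, whose
density is proportional to $(1-\gamma^2)^{(d-3)/2}$.

\emph{The gain term.} By Jensen's inequality, $\E\log(1\pm\eta\gamma)\le0$, and
therefore $\E[(1-\eta\gamma)^{-8}(1+\eta\gamma)^{-4}]\ge1$. If
$\sigma\le\frac12$ then $|x-y|\le1$. It follows that
\[
I_+\ge256\iint_{\sigma\le1/2}\sigma^{-12}A(x)A(y)\ge256\,I-2^{20}.
\]

\emph{The loss term.} The function $\eta\mapsto\E(1-\eta\gamma)^{-8}$ is even and
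convex, so it is at most its value at $1$. As $(1-\gamma)/2$ has the law
$\mathrm{Beta}(\frac{d-1}2,\frac{d-1}2)$, that value is
\[
\prod_{i=1}^8\frac{d-1-i}{d-1-2i}\le\frac{63\cdot61\cdot59\cdot57}{54\cdot52\cdot50\cdot48}<1.92
\qquad(d\ge65).
\]
Let $F(s)=\int e^{-s|x|^2}A\,dx\le1$. We use the identities
\[
\sigma^{-n}=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s\sigma}ds,\qquad
|x|^{-8}e^{-s|x|^2}=\frac{s^4}6\int_1^\infty(r-1)^3e^{-rs|x|^2}dr.
\]
The first gives $\int_0^\infty s^{11}F^2ds=11!\,I$. Both together, with the
Cauchy--Schwarz inequality in $s$, give
\begin{align*}
\iint\sigma^{-8}|x|^{-8}A(x)A(y)
&=\frac1{6\cdot7!}\int_1^\infty(r-1)^3\int_0^\infty s^{11}F(s)F(rs)\,ds\,dr\\
&\le\frac{11!\,I}{6\cdot7!}\int_1^\infty(r-1)^3r^{-6}dr=\frac{1320}{20}\,I=66\,I.
\end{align*}
Hence $2I_-\le2\cdot1.92\cdot66\,I\le254\,I$.

\emph{Conclusion.} For $n=4,5$, splitting the integral at $s=1$ gives
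\[
\int|x|^{-2n}A\,dx=\frac1{(n-1)!}\int_0^\infty s^{n-1}F\,ds
\le1+\Big(11!\,I\int_1^\infty s^{2n-13}ds\Big)^{1/2}\le1+C\sqrt I.
\]
Inserting these bounds into \eqref{eq:Phi}, we obtain
\[
\Phi'\ge2I-C\sqrt I-C\ge I-C\ge c_1\Phi^2-c_2,
\]
with $c_1,c_2>0$ depending only on $d$. If $A_0$ is supported in a small enough
ball about the origin, then $c_1\Phi(0)^2>c_2$. Then $\Phi$ becomes infinite in
finite time, a contradiction.
\end{proof}

\begin{remark}
Two questions are not settled here. First, for the placement rules of
\cite{IMS21} and $\eps$ above the threshold, we have not decided whether merging
kernels outside Assumption~\ref{as:major} can cause blow-up in lower dimensions,
in particular for $d=3$. The number $65$ comes from our choice of test function.
Second, we have not removed the hypothesis on boundary equilibria from
Theorem~\ref{thm:time}. It is used only in Step~1, so the conclusion holds
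whenever the SM solution converges uniformly to a positive complex-balanced
vector.
\end{remark}

\section{Local Well-posedness and Regularity}\label{S:local}

A \emph{solution} of \eqref{eq:MFM} on $[0,T]$ is a bounded function, continuous
for $t>0$, such that
\begin{equation}\label{eq:mild}
\rho(t)=S(t)\rho_0+\int_0^tS(t-s)N^\eps[\rho(s)]\,ds.
\end{equation}
In this section and the next we omit the superscript on $\rho^\eps$. The
configurations are arbitrary unless stated otherwise, so the SM is included.

\begin{lemma}\label{lem:local}
For bounded $\rho_0\ge0$ there is a unique maximal solution, on an interval
$[0,T_*)$. It is unbounded if $T_*<\infty$. It is nonnegative, and $\rho_j>0$ for
$t>0$ unless $\rho_{0,j}=0$ almost everywhere. It is smooth for $t>0$. If
$\norm\rho\le U$ on $[0,T]$, then $\norm{\nabla\rho(t)}\le Ct^{-1/2}$ there, with
$C$ depending only on the network, $U$ and $T$. For $t_0>0$, each derivative is
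bounded on $[t_0,T]$ by a constant depending only on its order, the network, $U$
and $t_0$.
\end{lemma}

\begin{proof}
The map $N^\eps$ is a finite linear combination of averages of products of at
most two translates. So, with $C$ depending only on the network,
\begin{equation}\label{eq:lip}
\norm{N^\eps[f]}\le C(1+\norm f^2),\qquad
\norm{N^\eps[f]-N^\eps[g]}\le C(1+\norm f+\norm g)\norm{f-g}.
\end{equation}
The same bounds hold in each $C_b^k$. The contraction principle gives existence,
uniqueness and the continuation criterion.

Each loss term in $N_j^\eps[f](x)$ contains the factor $f_j(x)$. Hence
$N^\eps[f]+\lambda f\ge0$ for nonnegative $f$ in a given ball, if $\lambda$ is
large. Running the iteration with the semigroup $e^{-\lambda t}S(t)$ gives
$\rho(t)\ge e^{-\lambda t}S(t)\rho_0$. The gradient bound follows from
\eqref{eq:mild} and \eqref{eq:heat}. Restarting at positive times and repeating
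this estimate in $C_b^k$ gains one spatial derivative at each step. The equation
then bounds the time derivatives.
\end{proof}

\section{Global Well-posedness}\label{S:global}

\begin{theorem}\label{thm:global}
Under Assumption~\ref{as:major}, the solution with bounded data $\rho_0\ge0$ is
global. On $[0,T]$ it is bounded by a constant depending only on the network,
$\bar K$, $T$ and an upper bound for $\norm{\rho_0}$. If all bimolecular
reactions are in place, as in the SM, one may take $\bar K=0$. The bound is then
independent of the configurations.
\end{theorem}

Write $u=\sum_j\rho_j$. For $f\ge0$ let $|f|_s=\norm{P_sf}$, which measures the
largest average of $f$ at the length scale $\sqrt s$. This quantity is
translation invariant, and
\[
|f|_{s'}\le|f|_s\le(s'/s)^{d/2}|f|_{s'}\qquad(s\le s').
\]
The first lemma passes from the unit scale to a pointwise bound. It requires
mass control only on average.

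\begin{lemma}\label{lem:morrey}
Let $\rho\ge0$ be a solution on $[0,T]$. Suppose that
$\sum_jN_j^\eps[\rho]\le g$, where $g\ge0$, and that
\[
\norm{\rho_0}\le\Lambda,\qquad|u(t)|_1\le\Lambda,\qquad
|g(t)|_s\le\Lambda(1+|u(t)|_s)\qquad(0<t\le T,\ 0<s\le1).
\]
Then $\rho$ is bounded by a constant depending only on the network and
$\Lambda$.
\end{lemma}

\begin{proof}
Set $a=\frac12\min_jD_j$, $b=2\max_jD_j$ and $\delta=\frac12(a/b)^{d/2}$, and
define
\[
\psi_\theta=\theta^{-\delta}\int_{a\theta}^{b\theta}h_s\,ds\qquad(\theta>0).
\]
This one function is a supersolution of all $J$ heat equations. Indeed, by
\eqref{eq:heat},
\begin{align*}
\theta^\delta(\partial_\theta-D_j\Delta)\psi_\theta
&=(b-D_j)h_{b\theta}+(D_j-a)h_{a\theta}-\frac\delta\theta\int_{a\theta}^{b\theta}h_s\,ds\\
&\ge\Big(\frac b2-\delta b\,(b/a)^{d/2}\Big)h_{b\theta}=0.
\end{align*}
Also, for $f\ge0$,
\begin{equation}\label{eq:psi}
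C^{-1}\theta^{1-\delta}|f|_{a\theta}\le\norm{\psi_\theta*f}\le C\theta^{1-\delta}|f|_{a\theta}.
\end{equation}
Let $\tau_0=1/(2b)$. Fix $t\in(0,T]$ and $\tau\in(0,\tau_0]$, and put
$t_0=\max(0,t-\tau_0)$. For $r\in[t_0,t]$ let $\theta(r)=t+\tau-r\le2\tau_0$ and
$y(r)=\norm{\psi_{\theta(r)}*u(r)}$. Since each $\rho_j$ is nonnegative,
\[
\partial_r\big(\psi_{\theta(r)}*u(r)\big)
=-\sum_j\big((\partial_\theta-D_j\Delta)\psi_\theta\big)*\rho_j
+\psi_\theta*\sum_jN_j^\eps[\rho]
\le\psi_\theta*g\le C(1+y(r)).
\]
The last step uses \eqref{eq:psi} and the hypothesis on $g$. Moreover
$y(t_0)\le C$. If $t_0=0$, this follows from the bound on $\rho_0$. Otherwise
$\theta(t_0)\in[\tau_0,2\tau_0]$, and it follows from the bound on $|u|_1$.
Gronwall's lemma gives $y(t)\le C$, that is,
\begin{equation}\label{eq:morrey}
|u(t)|_{a\tau}\le C\tau^{\delta-1}\qquad(0\le t\le T,\ 0<\tau\le\tau_0).
\end{equation}

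Let $U=\max(1,\sup_{[0,T]}\norm\rho)$, so that $\norm{N^\eps[\rho]}\le C_1U^2$.
Take $\tau=\min(\tau_0,1/(2C_1U))$, which is at least $1/(CU)$. For $t\ge\tau$,
Duhamel's formula on $[t-\tau,t]$ and \eqref{eq:morrey} give
\[
\rho_j(t)\le|u(t-\tau)|_{D_j\tau}+C_1U^2\tau\le CU^{1-\delta}+U/2.
\]
For $t<\tau$ we have $\rho_j(t)\le\Lambda+U/2$. Hence $U\le C+CU^{1-\delta}$,
which bounds $U$.
\end{proof}

The second lemma controls the gain from merging reactions. For $K\ge0$ and
$\vartheta\in[0,1]$ put
\[
Q_K(z)=\int K(w)\,u(z+(1-\vartheta)w)\,u(z-\vartheta w)\,dw.
\]
Let $\bar K_R=\bar K\mathbf 1_{\{|w|>R\}}$ and $\omega(R)=\int_{|w|>R/2}\bar K$.

\begin{lemma}\label{lem:bilinear}
For bounded $u\ge0$ and $0<s\le R^2$, with $C$ depending only on $d$,
\[
|Q_{\bar K_R}|_s\le C\omega(R)\,|u|_s|u|_{R^2},\qquad
|Q_{\bar K}|_s\le C\big(\omega(R)+R^d\norm{\bar K}\big)|u|_s|u|_{R^2}.
\]
\end{lemma}

\begin{proof}
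We first show that $|Q_{h_\sigma}|_s\le C|u|_s|u|_\sigma$ for $s\le\sigma$. By
symmetry we may assume $\vartheta\ge\frac12$, and by translation it suffices to
estimate at the origin. With $w=x-y$ and $z=\vartheta x+(1-\vartheta)y$,
\[
P_sQ_{h_\sigma}(0)=\iint h_\sigma(w)h_s(z)u(x)u(y)\,dx\,dy.
\]
Since $|y|^2\le2|z|^2+2|w|^2$ and $s\le\sigma$, we have
\[
\frac{|w|^2}{4\sigma}+\frac{|z|^2}{4s}\ge\frac{|y|^2}{16\sigma}+\frac{|z|^2}{8s},
\qquad\text{so}\qquad h_\sigma(w)h_s(z)\le Ch_{4\sigma}(y)h_{2s}(z).
\]
For fixed $y$,
$\int h_{2s}(z)u(x)\,dx\le\vartheta^{-d}|u|_{2s/\vartheta^2}\le2^d|u|_s$.
Integrating in $y$ proves the claim.

Now let $r_n=2^nR$, and write $\bar K(r)$ for the value of $\bar K$ on $|w|=r$.
Since $\bar K$ is radially nonincreasing,
\[
\bar K_R\le C\sum_{n\ge0}\bar K(r_n)r_n^d\,h_{r_n^2},\qquad
\sum_{n\ge0}\bar K(r_n)r_n^d\le C\omega(R).
\]
Also $\bar K-\bar K_R\le CR^d\norm{\bar K}h_{R^2}$. Apply the claim to each term,
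and use $|u|_{r_n^2}\le|u|_{R^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We work on $[0,T']$ with $T'\le T$ and $T'<T_*$. No constant will depend on $T'$.
An in-place reaction contributes a nonpositive amount to $\sum_jN_j^\eps$,
because for each realization its gain terms are among its loss terms. The gain
terms of the reactions of order zero and one sum to at most $g_0=C(1+\nu*u)$, for
some probability measure $\nu$. Therefore
\begin{equation}\label{eq:sum}
\sum_jN_j^\eps[\rho]\le g_0+\sum_\ell\big(\Theta_\ell^{Y_1}-\Theta_\ell^{X_1}-\Theta_\ell^{X_2}\big),
\qquad\Theta_\ell^{Y_1}\le\kappa_\ell\,\E Q_{\bar K}.
\end{equation}
Here $\ell$ runs over the merging reactions that are not in place, and the last
expectation is over $\vartheta$.

We first bound $u$ at a large scale $R\ge1$, to be chosen. Let
\[
\varphi(x)=R^{-d}\big(1+|x|^2/(2dR)^2\big)^{-d}.
\]
Then $|\nabla\log\varphi|\le1/(2R)$. With $C$ depending only on $d$, we also have
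$|\Delta\varphi|\le C\varphi$, $\norm\varphi_{L^1}\le C$, and
$C^{-1}h_{R^2}\le\varphi\le C\varphi*h_{R^2}$. Thus $\norm{\varphi*f}$ is
comparable to $|f|_{R^2}$ for $f\ge0$, uniformly in $R$.

Let $\tilde\varphi$ be any translate of $\varphi$. Tested against
$\tilde\varphi$, a merging term in \eqref{eq:sum} becomes
\[
\kappa_\ell\,\E\int\rho_{i_1}(x+X_1)\rho_{i_2}(x+X_2)
\big[\tilde\varphi(x+Y_1)-\tilde\varphi(x+X_1)-\tilde\varphi(x+X_2)\big]dx.
\]
If $|\zeta|\le R$, both reactants are within distance $R$ of the product. The
bracket is then at most $(1-2e^{-1/2})\tilde\varphi(x+Y_1)\le0$. If $|\zeta|>R$,
we discard the two negative terms. The whole expression is therefore at most
$\kappa_\ell\E\norm{\varphi*Q_{\bar K_R}}$. By Lemma~\ref{lem:bilinear} with
$s=R^2$, the function $y(t)=\norm{\varphi*u(t)}$ satisfies
\[
y(t)\le C\norm{\rho_0}+C\int_0^t\big(1+y+\omega(R)y^2\big)\,dt',
\]
with $C$ independent of $R$. Put $\bar y=(1+C\norm{\rho_0})e^{2CT}$. Since
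$\omega(R)\to0$, we can choose $R$ with $\omega(R)\bar y<1$. Comparison with the
corresponding ODE gives $y\le\bar y$ on $[0,T']$.

With this $R$ fixed, $|u|_1\le R^d|u|_{R^2}\le C$. By \eqref{eq:sum} and
Lemma~\ref{lem:bilinear}, the function
$g=g_0+\sum_\ell\kappa_\ell\E Q_{\bar K}$ dominates $\sum_jN_j^\eps[\rho]$ and
satisfies $|g|_s\le C(1+|u|_s)$ for $s\le1$. Lemma~\ref{lem:morrey} bounds $\rho$
on $[0,T']$. By Lemma~\ref{lem:local}, $T_*>T$.
\end{proof}

\appendix
\section{Lemmas for Comparing the Two Models}\label{A:diff}

For bounded data, second derivatives of the solution can be of size $1/t$, so a
direct Taylor estimate yields only $\eps^2\log(1/\eps)$. The two lemmas below
remove the logarithm.

\begin{lemma}\label{lem:split}
Under Assumption~\ref{as:range} there is a positive measure $\mu$ on $\R^d$, of
mass at most $C\eps^2$, such that for every $f\in C_b^2(\R^d)^J$,
\[
N^\eps[f]-N[f]=\dv V+W,\qquad
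\norm V\le C\eps^2(1+\norm f)\norm{\nabla f},\qquad
|W|\le\sum_i\mu*|\nabla f_i|^2.
\]
The constant depends only on the network. If $f$ is periodic, so are $V$ and $W$.
\end{lemma}

\begin{proof}
Write $\delta_\xi A=A(\cdot+\xi)-A$. Each component of the difference is a linear
combination of terms $\E\delta_\xi A$ and
\[
\E[A(\cdot+\xi)B(\cdot+\eta)]-AB
=\E[\delta_\xi A\,\delta_\eta B]+B\,\E\delta_\xi A+A\,\E\delta_\eta B.
\]
Here $A,B$ are components of $f$, and $\xi,\eta$ are centered with second moments
at most $\eps^2$. Since $\E\xi=0$, Taylor's formula gives
\[
\E\delta_\xi A=\dv G,\qquad
G=\E\int_0^1(1-r)\,\xi\,(\xi\cdot\nabla A)(\cdot+r\xi)\,dr,\qquad
\norm G\le C\eps^2\norm{\nabla f}.
\]
Then $B\,\E\delta_\xi A=\dv(BG)-\nabla B\cdot G$, and likewise for
$A\,\E\delta_\eta B$. We collect the divergences in $\dv V$. The remaining terms
satisfy
\begin{align*}
|\nabla B\cdot G|&\le\eps^2|\nabla B|^2+\E\Big[|\xi|^2\int_0^1|\nabla A|^2(\cdot+r\xi)\,dr\Big],\\
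|\delta_\xi A\,\delta_\eta B|&\le|\xi|^2\int_0^1|\nabla A|^2(\cdot+r\xi)\,dr
+|\eta|^2\int_0^1|\nabla B|^2(\cdot+r\eta)\,dr.
\end{align*}
After taking expectations, each term on the right is the convolution of some
$|\nabla f_i|^2$ with a positive measure of mass at most $\eps^2$. These measures
do not depend on $f$. Their weighted sum is $\mu$.
\end{proof}

\begin{lemma}\label{lem:carleson}
Let $\rho$ solve the SM with $\norm\rho\le U$ on $[0,T]$. For all $i,j$ and
$t\le T$,
\[
\Big\lVert\int_0^tP_{D_j(t-s)}|\nabla\rho_i(s)|^2\,ds\Big\rVert\le C,
\]
where $C$ depends only on the network, $U$ and $T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the interval $[t/2,t]$ contributes at most
$C\int_{t/2}^tds/s=C\log2$. Let $\Gamma=2\max_kD_k/\min_kD_k$. For $s\le t/2$ the
ratio $D_i(\Gamma t-s)/(D_j(t-s))$ lies in $[1,\Gamma^2]$. So
$h_{D_j(t-s)}\le\Gamma^dh_{D_i(\Gamma t-s)}$ by \eqref{eq:heat}. Moreover,
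\[
\partial_s\big(P_{D_i(\Gamma t-s)}\rho_i(s)^2\big)
=P_{D_i(\Gamma t-s)}\big(2\rho_iN_i[\rho]-2D_i|\nabla\rho_i|^2\big).
\]
Integrating over $[s_0,t/2]$ and letting $s_0\downarrow0$ gives
\[
2D_i\int_0^{t/2}P_{D_i(\Gamma t-s)}|\nabla\rho_i(s)|^2\,ds\le U^2+CTU(1+U^2).
\]
This bounds the contribution of $[0,t/2]$.
\end{proof}

\end{document}
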